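\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}
\title{Truthful Scheduling with Two Processing Times:\\ Breaking the Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Truthful mechanisms for makespan minimization are near-optimal when each machine holds one private number, and lose a factor equal to the number of machines when processing times are unrestricted. The two-values domain of Lavi and Swamy lies between these cases. Every processing time is either $L$ or $H$, and each machine privately knows which jobs are which. Lavi and Swamy gave a deterministic truthful $2$-approximation and a lower bound of $1.14$, leaving open whether the factor $2$ can be beaten.

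We show that it can. Our main result is a deterministic, truthful and individually rational $4/3$-approximation for any number of machines and any $L$ and $H$. Each machine is paid according to the rank function of a matroid built from the other machines' reports. We prove that there is always a near-optimal schedule in which every machine receives a favorite bundle at these prices. The mechanism runs in polynomial time for a constant number of machines. We also raise the lower bound to $7/6$. The exact ratio, now between $7/6$ and $4/3$, remains open.
\end{abstract}

\section{Introduction}

Scheduling on unrelated machines has been a benchmark for algorithmic mechanism design since the work of Nisan and Ronen~\cite{NR}. Jobs must be divided among $m$ machines. Each machine privately knows how long it needs for each job, and it reports these times so as to maximize its payment minus its working time. The designer wants a small makespan, that is, a small maximum load. The question is how much of the optimum must be given up to make truthful reporting a dominant strategy.

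The answer is known at two extremes. If a machine's type is a single speed, nothing has to be given up~\cite{AT}. If processing times are arbitrary, the best deterministic ratio is $m$~\cite{NR,CKK}.

\paragraph{The two-values domain.}
Lavi and Swamy~\cite{LS} proposed a domain that keeps types multi-dimensional but removes the wide range of numbers on which the impossibility results rely. A job is either \emph{low} for a machine and takes time $L$, or \emph{high} and takes time $H$. One may think of a server that privately knows which jobs' data it already stores. They obtained a deterministic truthful $2$-approximation, and showed that no deterministic truthful mechanism beats $1.14$. To our knowledge, neither bound has since been improved for a general number of machines.

\paragraph{Low jobs vs.\ high jobs.}
The factor $2$ has a concrete source. The mechanism of~\cite{LS} first spreads low jobs as evenly as it can, and then places the remaining jobs on top. An optimal schedule may instead concentrate the low jobs on some machines, in order to clear other machines for high jobs. A truthful mechanism cannot do this freely. If a machine is ever asked to run a job in time $H$, it must be paid accordingly, and it will then want that job whenever the job is low for it. The designer therefore has to decide which jobs command the high price, and must do so without looking at the machine's own report.

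\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
Domain & Lower bound & Upper bound\\
\midrule
One private speed per machine & $1$ & $1$ \cite{AT}\\
Two values, earlier work & $1.14$ \cite{LS} & $2$ \cite{LS}\\
Two values, this paper & $7/6$ & $4/3$\\
Arbitrary processing times & $m$ \cite{CKK} & $m$ \cite{NR}\\
\bottomrule
\end{tabular}
\caption{Approximation ratios of deterministic truthful mechanisms, with no restriction on running time.}
\end{table}

\subsection{Our Results}

Our main result answers the question of whether $2$ is the best possible ratio.

\begin{theorem*}[Upper bound; see Theorem~\ref{thm:upper}]
For any number of machines and any $0<L<H$, there is a deterministic, truthful and individually rational mechanism whose makespan is at most $4/3$ times the optimum.
\end{theorem*}

We fix the prices first and look for the schedule afterwards. For each machine we compute the optimal makespan that would result if all jobs were low for it. This number does not depend on the machine's report. Increasing it by a third gives a capacity. The machine is paid $L$ per job, plus a premium of $H-L$ for each job that the other machines can spare when they are held to that capacity. The number of premiums earned by a bundle is a matroid rank function.

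Truthfulness then reduces to finding a schedule in which every machine receives a favorite bundle. Proposition~\ref{prop:repair} shows how to repair a tentative schedule into such a schedule, at a cost that can be measured separately for each machine. The core of the proof shows that one of $m+1$ explicit tentative schedules is cheap to repair.

The mechanism needs $m+1$ optimal schedules and is otherwise polynomial. It therefore runs in polynomial time for constant $m$ (Corollary~\ref{cor:time}). For unbounded $m$ we do not obtain polynomial time, whereas the $2$-approximation of~\cite{LS} does.

We also strengthen the impossibility result.

\begin{theorem*}[Lower bound; see Theorem~\ref{thm:lower}]
For every $m\ge2$ and $H=3L$, no deterministic truthful mechanism has a ratio below $7/6$.
\end{theorem*}

The two theorems do not determine the optimal ratio. They narrow its range from $[1.14,\,2]$ to $[7/6,\,4/3]$.

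\subsection{Related Work}

The closest work is that of Lavi and Swamy~\cite{LS}. They establish truthfulness through cycle monotonicity, Rochet's dual characterization of implementable rules~\cite{Rochet}. They also give a truthful-in-expectation $3$-approximation when the two values may depend on the job. We take from their work the idea of assigning low jobs by a flow that is maximum for many capacities at once, which they call a prefix-maximal flow. Our lower bound is in the spirit of their two-machine example. Like theirs, it rests on weak monotonicity, the case of cycles of length two~\cite{BCLMNS}.

Yu~\cite{Yu} extends the model from two values to two ranges of values. Auletta, Christodoulou and Penna~\cite{ACP} study a restriction in which each machine holds a single private bit, as well as the case of two machines. Lenstra, Shmoys and Tardos~\cite{LST} show that computing an optimal schedule with two processing times is NP-hard unless $H=2L$.

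Describing a mechanism by prices that do not depend on the agent's own report is the standard taxation principle. Our premiums resemble VCG payments for a capacitated assignment problem, but each machine faces its own capacity. The facts about matchings and matroids that we use are classical~\cite{Schrijver}.

\section{Model}

\subsection{Instances}

There is a set $M$ of $m$ machines and a set $J$ of $n\ge1$ jobs. The values $0<L<H$ are public. We scale them so that $L=1$ and $H=r>1$. The \emph{type} of machine $i$ is the set $S_i\subseteq J$ of jobs that are low for it. Its \emph{load} on a bundle $X\subseteq J$ is
\[
t_i(X)=|X|+(r-1)\,|X\setminus S_i|.
\]
A \emph{schedule} is a partition $(X_1,\dots,X_m)$ of $J$, and its \emph{makespan} is $\max_i t_i(X_i)$. We write $\opt(S)$ for the least makespan at the profile $S=(S_1,\dots,S_m)$. The profile $(J,S_{-i})$ is obtained from $S$ by making every job low for $i$.

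\subsection{Mechanisms}

A deterministic mechanism maps each reported profile to a schedule and a payment for each machine. A machine's utility is its payment minus its true load. The mechanism is \emph{truthful} if reporting the true type maximizes this utility, whatever the others report. It is \emph{individually rational} if a truthful machine never has negative utility. It has \emph{ratio} $\alpha$ if its makespan is at most $\alpha\cdot\opt(S)$ at every profile $S$.

\subsection{An Example}

\begin{example}\label{ex:run}
There are two machines and $r=3$. The jobs are $1,\dots,6$ and $a,b$. Machine~1 has type $\{1,\dots,6\}$.
\end{example}

If machine~2 has type $\{a,b\}$, the optimum is $5$. To attain it, machine~2 must run $a$, $b$ and one further job, say job~1, which is high for it. If machine~2 has type $\{1\}$, the optimum is $6$. To attain it, machine~2 must run $a$ and $b$ only. No payments support both schedules, since machine~2 would have to accept job~1 when it costs $3$ and decline it when it costs $1$.

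\section{Characterization of Demanded Bundles}

In this section we define the prices and describe the bundles that machines want at these prices. Section~\ref{sec:low} collects properties of assignments of low jobs. Section~\ref{sec:prices} gives the prices, and Section~\ref{sec:repair} gives the repair procedure. Fix a profile $S$ throughout.

\subsection{Properties of Low Assignments}\label{sec:low}

A \emph{low assignment} is a tuple $Y=(Y_1,\dots,Y_m)$ of disjoint sets with $Y_j\subseteq S_j$. Its \emph{size} is $\sum_j|Y_j|$. It \emph{has capacity $e$} if $|Y_j|\le e$ for all $j$. For an integer $e\ge0$, let $f_e$ be the largest size of a low assignment with capacity $e$. Discarding the jobs in excess of $e$ on each machine shows that every low assignment satisfies
\begin{equation}\label{eq:trunc}
\sum_j\min\{|Y_j|,e\}\le f_e .
\end{equation}

\begin{definition}
A low assignment is \emph{full at $e$} if \eqref{eq:trunc} holds with equality.
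\end{definition}

We use the augmenting path theorem and the defect form of Hall's theorem for bipartite matching, applied with $e$ copies of each machine.

\begin{fact}\label{fact:aug}
Suppose that $Y$ has capacity $e$ and size less than $f_e$. Then there is a low assignment with capacity $e$ that assigns all the jobs of $Y$ and one more. In it, one machine has one more job than in $Y$, and every other machine has the same number as in $Y$.
\end{fact}

\begin{fact}\label{fact:hall}
Let $U\subseteq J$ and $P\subseteq M$. The largest number of jobs of $U$ in a low assignment with capacity $e$ that uses only machines of $P$ is
\[
|U|-\max_{Q\subseteq P}\bigl(|U(Q)|-e|Q|\bigr),
\]
where $U(Q)$ is the set of jobs of $U$ that are low for no machine of $P\setminus Q$.
\end{fact}

We call an application of Fact~\ref{fact:aug} an \emph{augmentation}. To \emph{fill from $k$ to $C$} a low assignment with capacity $k\le C$, augment it with capacity $k$ as long as possible, then with capacity $k+1$, and so on up to $C$. No machine's number of jobs ever decreases. Hence the result is full at every $e$ with $k\le e\le C$.

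\begin{lemma}\label{lem:balance}
Let $Y$ have capacity $C$ and size $f_C$. There is a low assignment $B$ that assigns exactly the same jobs as $Y$ and is full at every $e\le C$.
\end{lemma}

\begin{proof}
Start with $B=Y$, and suppose that $B$ is not full at some $e\le C$. Set aside the jobs in excess of $e$ on each machine, and augment what remains with capacity $e$. This adds a job $g$, and it increases the count of a machine that had fewer than $e$ jobs in $B$. Return all the jobs that were set aside, other than $g$, to their machines. The result has capacity $C$.

If $B$ did not assign $g$, the result has size $f_C+1$, which is impossible. So $g$ was set aside from a machine with more than $e$ jobs. The result therefore assigns the same jobs as $B$ and has a smaller value of $\sum_j|B_j|^2$. Replace $B$ by it and repeat. The process ends after at most $n^2$ steps.
\end{proof}

\subsection{The Prices}\label{sec:prices}

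For each machine $i$, define
\[
o_i=\lfloor\opt(J,S_{-i})\rfloor,\qquad c_i=o_i+\lfloor o_i/3\rfloor .
\]
For $U\subseteq J$, let $\tau_i(U)$ be the largest number of jobs of $U$ in a low assignment with capacity $c_i$ that does not use machine $i$. Set
\[
\rho_i(X)=\min\bigl\{c_i,\ |X|+\tau_i(J\setminus X)-\tau_i(J)\bigr\}.
\]
The function $\tau_i$ is the rank function of a transversal matroid on $J$, and $\rho_i$ is the rank function of its dual, truncated at $c_i$. In particular, $\rho_i$ is monotone and submodular, $\rho_i(\emptyset)=0$, and adding a job increases $\rho_i$ by $0$ or $1$. We offer machine $i$ the payment
\begin{equation}\label{eq:price}
P_i(X)=|X|+(r-1)\,\rho_i(X)
\end{equation}
for the bundle $X$. \emph{None of these quantities depends on $S_i$.}

A bundle is \emph{demanded} by $i$ if it maximizes $P_i(X)-t_i(X)$ over all $X\subseteq J$. A schedule is \emph{stable} if every machine's bundle is demanded.

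\begin{proposition}[Characterization]\label{prop:demand}
A bundle $X$ is demanded by $i$ if and only if
\[
\rho_i(X)\ge\rho_i(S_i)+|X\setminus S_i|.
\]
Every mechanism that outputs a stable schedule for the reported profile and pays according to~\eqref{eq:price} is truthful and individually rational.
\end{proposition}

\begin{proof}
The utility of $X$ is $(r-1)(\rho_i(X)-|X\setminus S_i|)$. We have
\[
\rho_i(X)-|X\setminus S_i|\le\rho_i(X\cap S_i)\le\rho_i(S_i),
\]
with equality throughout for $X=S_i$. This proves the characterization and shows that the best utility is nonnegative. Whatever machine $i$ reports, it receives some bundle and is paid according to the same function $P_i$. When it reports truthfully, it receives a bundle that maximizes its utility.
\end{proof}

In Example~\ref{ex:run} we have $o_2=4$ and $c_2=5$. Machine~2 earns one premium for $a$, one for $b$, and one for taking at least one of the jobs $1,\dots,6$. If its type is $\{1\}$, it demands only bundles that contain job~1. The best stable schedule then gives it $\{1,a,b\}$ and has makespan $7$.

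The next lemma connects the prices to low assignments.

\begin{lemma}\label{lem:span}
Let $Y$ be full at $c_i$, and let $W$ be any set of jobs that $Y$ leaves unassigned. Then
\[
\rho_i(Y_i)=\rho_i(S_i)=f_{c_i}-\tau_i(J)
\qquad\text{and}\qquad
\rho_i(Y_i\cup W)\ge\min\{c_i,\ \rho_i(S_i)+|W|\}.
\]
\end{lemma}

\begin{proof}
Let $\varphi=f_{c_i}-\tau_i(J)$, and note that $\varphi\le c_i$. Choose $I\subseteq S_i$ with $|I|=\rho_i(I)=\rho_i(S_i)$. Then $|I|\le c_i$ and $\tau_i(J\setminus I)=\tau_i(J)$. Giving $I$ to machine $i$ and $\tau_i(J)$ other jobs to the other machines shows that $\rho_i(S_i)\le\varphi$.

Since $Y$ is full at $c_i$, its restriction to the other machines shows that
\[
\tau_i\bigl(J\setminus(Y_i\cup W)\bigr)\ge f_{c_i}-\min\{|Y_i|,c_i\}\ge f_{c_i}-|Y_i|.
\]
Therefore $\rho_i(Y_i\cup W)\ge\min\{c_i,\varphi+|W|\}$. Taking $W=\emptyset$ gives $\varphi\le\rho_i(Y_i)\le\rho_i(S_i)\le\varphi$, and both claims follow.
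\end{proof}

\subsection{Repairing a Tentative Schedule}\label{sec:repair}

From now on, let
\[
T=\opt(S),\qquad K=\lfloor T\rfloor,\qquad C=K+\lfloor K/3\rfloor .
\]
Making jobs low cannot increase the optimum. Hence $o_i\le K$ and $c_i\le C\le 4T/3$ for every $i$.

\begin{definition}
A \emph{plan} $(Y,h)$ consists of a low assignment $Y$ with capacity $C$ and size $f_C$, together with integers $h_j\ge0$ that sum to $n-f_C$. We say that machine $j$ has $h_j$ \emph{slots} for the unassigned jobs. Its \emph{nominal load} is $|Y_j|+rh_j$, and its \emph{deficiency} is $\delta_j=\rho_j(S_j)-\rho_j(Y_j)$.
\end{definition}

The deficiency counts the low jobs that a machine would have to add in order to collect all the premiums available to it. We show that all machines can make these additions at once.

\begin{proposition}\label{prop:repair}
Let $(Y,h)$ be a plan with $\rho_j(S_j)+h_j\le c_j$ for every $j$. Then there is a stable schedule in which each machine $j$ has load at most $|Y_j|+rh_j+\delta_j$.
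\end{proposition}

\begin{proof}
Take $B$ from Lemma~\ref{lem:balance}. It is full at every $c_j$, so $\rho_j(B_j)=\rho_j(S_j)$ for all $j$ by Lemma~\ref{lem:span}.

We modify $Y$. Suppose that $\rho_i(Y_i)<\rho_i(S_i)$ for some $i$. By submodularity, some job $g\in B_i\setminus Y_i$ increases $\rho_i(Y_i)$. As $B$ and $Y$ assign the same jobs, $g$ belongs to $Y_{i'}$ for some $i'\ne i$. Move $g$ from $i'$ to $i$, and consider the quantities
\[
\Phi_j=|Y_j|+\rho_j(S_j)-\rho_j(Y_j).
\]
The move leaves $\Phi_i$ unchanged and does not increase $\Phi_{i'}$. It increases $\sum_j|Y_j\cap B_j|$, because $g\notin B_{i'}$. After at most $n$ moves we therefore reach a low assignment $Y^*$ of the same jobs with $\rho_j(Y^*_j)=\rho_j(S_j)$ for all $j$. At this point $|Y^*_j|=\Phi_j\le|Y_j|+\delta_j$, where the right side refers to the original plan.

Partition the unassigned jobs into sets $W_j$ with $|W_j|=h_j$, and let $X_j=Y^*_j\cup W_j$. The load bound follows. Both $Y^*_j$ and $B_j$ span $S_j$ in the matroid of $\rho_j$, so
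\[
\rho_j(X_j)=\rho_j(S_j\cup W_j)=\rho_j(B_j\cup W_j)\ge\rho_j(S_j)+h_j\ge\rho_j(S_j)+|X_j\setminus S_j|.
\]
The first inequality uses Lemma~\ref{lem:span} and the hypothesis. By Proposition~\ref{prop:demand}, $X_j$ is demanded.
\end{proof}

\section{Bounding the Approximation Ratio}

We first construct a plan that is cheap to repair, which gives the upper bound. We then turn to the lower bound.

\subsection{A $4/3$-Approximate Mechanism}

\begin{theorem}\label{thm:upper}
Every profile $S$ has a stable schedule with makespan at most $\frac43\opt(S)$. Consequently, there is a deterministic, truthful and individually rational mechanism with ratio $4/3$.
\end{theorem}

A plan built from an optimal schedule may have large deficiencies. This happens only for machines whose capacity $c_i$ is small, that is, machines that could greatly reduce the optimum by having all jobs low. For each such machine we try a second plan, built from the optimum of that hypothetical profile. If the second plan fails, its failure limits the machine's deficiency.

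\subsubsection{The Candidate Plans}

We build $m+1$ plans, each with an integer \emph{index}. The construction starts as follows.
\begin{itemize}
\item The \emph{base plan} has index $K$. Start from an optimal schedule for $S$, and set $u=0$.
\item The \emph{plan of machine $i$} has index $o_i$. Start from an optimal schedule for $(J,S_{-i})$. Remove all jobs from machine $i$, and let $u\le o_i$ be their number.
\end{itemize}
In either case, the low jobs on the machines form a low assignment for $S$, and we replace each high job by a slot. On every machine, the number of jobs plus slots is at most the index, and the nominal load is at most $T$. The number of unassigned jobs exceeds the number of slots by $u$.

Now fill the low assignment from the index to $C$. Whenever an augmentation increases the count of a machine that has a slot, delete one of that machine's slots. Call the other augmentations \emph{free}, and let $\phi$ be their number. At the end, the number of unassigned jobs exceeds the number of slots by $u-\phi$.

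If $\phi\ge u$, delete $\phi-u$ slots arbitrarily, and call the resulting plan \emph{usable}. This always applies to the base plan. If $\phi<u$ in the plan of machine $i$, give machine $i$ a further $u-\phi$ slots. In this case, call the plan usable if the nominal load of $i$ is at most $4T/3$.

A machine that keeps one of its original slots has traded a slot for each job it gained. Its number of jobs plus slots has not increased, and neither has its nominal load. In the plan of machine $i$, every augmentation that increases the count of $i$ is free. So if $i$ receives slots at the end, its number of jobs plus slots is at most $\phi+(u-\phi)\le o_i$.

Let $(Y,h)$ be a usable plan with the smallest index, and let $k\le K$ be that index. We have shown the following.
\begin{enumerate}
\item[(P1)] $Y$ is full at every $e$ with $k\le e\le C$.
\item[(P2)] If $h_j>0$, then $|Y_j|+h_j\le k$ and $|Y_j|+rh_j\le4T/3$.
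\item[(P3)] If $h_j>0$ and $o_j<k$, then $|Y_j|+rh_j\le T$.
\end{enumerate}

Call machine $i$ \emph{critical} if $o_i<k$. By the choice of $k$, the plan of a critical machine is not usable.

\subsubsection{Critical Machines}

For a set $R$ of machines, let $N(R)$ be the number of jobs that $Y$ assigns to machines of $R$ and that are low for no machine outside $R$.

\begin{lemma}\label{lem:critical}
Let $i$ be critical. Then:
\begin{enumerate}
\item[(a)] $N(R)\le|R|\,o_i-1$ for every set $R$ of machines that contains $i$;
\item[(b)] $\rho_i(S_i)+r\bigl(o_i-\rho_i(S_i)\bigr)>4T/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(Y',h')$ be the plan of machine $i$. Since it is not usable, we have $\phi<u\le o_i$ and $|Y'_i|+rh'_i>4T/3$.

(a) Combine the part of $Y'$ outside $R$ with the $N(R)$ jobs counted above, placed as in $Y$. This gives a low assignment with capacity $C$. As $Y'$ has the maximum size $f_C$, it must assign at least $N(R)$ jobs to $R$.

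Before the filling, machine $i$ had nothing, and each other machine had at most $o_i$ jobs and slots in total. Only a free augmentation increases a machine's total. Hence
\[
N(R)\le\sum_{j\in R}|Y'_j|\le(|R|-1)\,o_i+\phi\le|R|\,o_i-1 .
\]

(b) The assignment $Y'$ is full at $c_i$, since $o_i\le c_i\le C$. Lemma~\ref{lem:span} gives $\rho_i(S_i)=\rho_i(Y'_i)\le|Y'_i|$. Using $r>1$ and $|Y'_i|+h'_i\le o_i$, we obtain
\[
\rho_i(S_i)+r\bigl(o_i-\rho_i(S_i)\bigr)\ge|Y'_i|+r\bigl(o_i-|Y'_i|\bigr)\ge|Y'_i|+rh'_i>4T/3 .\qedhere
\]
\end{proof}

Draw an arc from machine $j$ to machine $j'$ if some job of $Y_j$ is low for $j'$. Let $Z$ consist of the machines with $|Y_j|>k$ and all machines reachable from them. The set $Z$ may be empty.

\begin{lemma}\label{lem:Z}
Machines in $Z$ have $|Y_j|\ge k$, and machines outside $Z$ have $|Y_j|\le k$. A job that $Y$ assigns to $Z$ is low for no machine outside $Z$. No machine in $Z$ is critical.
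\end{lemma}

\begin{proof}
Suppose that a simple path leads from a machine with more than $k$ jobs to one with fewer than $k$. Passing one job along each arc increases $\sum_j\min\{|Y_j|,k\}$. This contradicts (P1) and~\eqref{eq:trunc}. So machines in $Z$ have at least $k$ jobs. The bound for machines outside $Z$ and the second assertion follow from the definition of $Z$. Finally, $N(Z)\ge k|Z|$, so Lemma~\ref{lem:critical}(a) rules out a critical machine in $Z$.
\end{proof}

The following lemma is where the factor $4/3$ comes from.

\begin{lemma}\label{lem:def}
Every critical machine $i$ has $\delta_i\le k/3$.
\end{lemma}

\begin{proof}
Write $o=o_i$, $c=c_i$, $\tau=\tau_i$ and $\delta=\delta_i$. We may assume $\delta\ge1$, so that $\rho_i(Y_i)<c$. Let $J_0$ be the set of jobs assigned by $Y$, and take $B$ from Lemma~\ref{lem:balance}. Lemma~\ref{lem:span}, applied to $B$, gives $\rho_i(S_i)=f_c-\tau(J)$. Thus
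\begin{equation}\label{eq:delta}
\delta=f_c-|Y_i|-\tau(J\setminus Y_i)\le f_c-|Y_i|-\tau(J_0\setminus Y_i).
\end{equation}
By Fact~\ref{fact:hall}, there is a set $Q\subseteq M\setminus\{i\}$ such that
\begin{equation}\label{eq:cut}
\tau(J_0\setminus Y_i)=|J_0|-|Y_i|-|U|+c|Q|,
\end{equation}
where $U$ is the set of jobs of $J_0\setminus Y_i$ that are low for no machine outside $Q\cup\{i\}$. The assignment $Y$ places all jobs of $U$ on machines of $Q$. Let $U_1$ be those placed on $Q\cap Z$, let $U_2$ be those placed on $Q\setminus Z$, and put $q=|Q\setminus Z|$.

By Lemma~\ref{lem:Z}, $i\notin Z$, and the jobs of $U_1$ are low only for machines of $Q\cap Z$. Truncating $B$ at $c$ gives a low assignment of size $f_c$ that uses only jobs of $J_0$. It uses at most $c|Q\cap Z|$ jobs of $U_1$. Therefore
\[
f_c\le|J_0|-|U_1|+c|Q\cap Z|.
\]
Together with \eqref{eq:delta} and \eqref{eq:cut}, this yields
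\[
\delta\le|U_2|-cq .
\]

We bound $|U_2|$ in two ways. Machines outside $Z$ have at most $k$ jobs, so $|U_2|\le kq$. Next, apply Lemma~\ref{lem:critical}(a) to $R=Q\cup Z\cup\{i\}$. It gives
\[
|U_2|+k|Z|\le N(R)\le(q+|Z|+1)\,o-1,
\]
and hence $|U_2|\le(q+1)o-1$, because $k>o$. With $d=c-o=\lfloor o/3\rfloor$, the two bounds read
\begin{equation}\label{eq:two}
\delta\le q(k-c)\qquad\text{and}\qquad\delta\le o-1-qd .
\end{equation}
As $\delta\ge1$, the first bound gives $q\ge1$ and $k\ge c+1$. Recall that $o\le3d+2$.

If $q=1$, the second bound gives $\delta\le2d+1$ and $o\ge\delta+d+1$. The first bound then gives
\[
k\ge o+d+\delta\ge2\delta+2d+1\ge3\delta .
\]
If $q\ge2$, the second bound gives $\delta\le d+1$ and $o\ge\delta+2d+1$. Then
\[
k\ge o+d+1\ge\delta+3d+2\ge3\delta .\qedhere
\]
\end{proof}

\subsubsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
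By Propositions~\ref{prop:demand} and~\ref{prop:repair}, it suffices to show that every machine $i$ satisfies
\begin{equation}\label{eq:goal}
|Y_i|+rh_i+\delta_i\le4T/3\qquad\text{and}\qquad\rho_i(S_i)+h_i\le c_i .
\end{equation}

Suppose that $i$ is not critical. Then $k\le c_i\le C$, so (P1) and Lemma~\ref{lem:span} give $\delta_i=0$. If $h_i=0$, then~\eqref{eq:goal} follows from $|Y_i|\le C\le4T/3$ and $\rho_i(S_i)\le c_i$. If $h_i>0$, then (P2) gives the first inequality. It also gives
\[
\rho_i(S_i)+h_i\le|Y_i|+h_i\le k\le c_i .
\]

Suppose that $i$ is critical. Its nominal load is at most $T$. This follows from (P3) if $h_i>0$, and from Lemma~\ref{lem:Z} and $k\le T$ if $h_i=0$. Lemma~\ref{lem:def} now gives the first inequality in~\eqref{eq:goal}. Since $\rho_i(S_i)\le|Y_i|+\delta_i$, that inequality and Lemma~\ref{lem:critical}(b) imply
\[
\rho_i(S_i)+rh_i\le4T/3<\rho_i(S_i)+r\bigl(o_i-\rho_i(S_i)\bigr).
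\]
Hence $\rho_i(S_i)+h_i<o_i\le c_i$, as required.
\end{proof}

\begin{remark}
The analysis is tight for the prices~\eqref{eq:price}. Take two machines, four jobs and $r=3$, with $S_1=J$ and $S_2=\emptyset$. The optimum is $3$. Here $c_1=4$ and $\rho_1(X)=|X|$, so machine~1 demands all four jobs.
\end{remark}

\paragraph{Running time.}
The proof is constructive. Once the $m+1$ optimal schedules are known, each step is an augmentation, a move of one job, or an evaluation of some $\rho_i$ by a maximum flow. There are polynomially many steps. An optimal schedule can be found by enumerating the numbers of low jobs and slots on each machine, and testing each choice by a maximum flow.

\begin{corollary}\label{cor:time}
The mechanism runs in polynomial time, given optimal schedules for $S$ and for the $m$ profiles $(J,S_{-i})$. In particular, it runs in polynomial time when $m$ is constant.
\end{corollary}

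\subsection{A Lower Bound of $7/6$}

We now turn Example~\ref{ex:run} into a lower bound. The second type of machine~2 is chosen after seeing which job the mechanism moves to it.

\begin{theorem}\label{thm:lower}
Let $m\ge2$ and $r=3$. With $5m-2$ jobs, no deterministic truthful mechanism has a ratio below $7/6$.
\end{theorem}

\begin{proof}
Suppose that such a mechanism exists. Partition the jobs into sets $G_1,\dots,G_m$, where $|G_1|=6$, $G_2=\{a,b\}$, and $|G_j|=5$ for $j\ge3$. Every machine $j\ne2$ has type $G_j$ throughout. All loads are integers.

First let machine~2 have type $G_2$. Moving one job of $G_1$ to machine~2 gives makespan $5$. So the mechanism's makespan is below $35/6$, and hence at most $5$. Let $x_j$ be the number of high jobs it gives machine $j$, and let $z_j$ be the number of jobs of $G_j$ that it places on other machines. Then $\sum_jx_j=\sum_jz_j$. The load bound gives $z_1\ge1+3x_1$, $x_2\le1$, and $z_j\ge3x_j$ for $j\ge3$. Therefore
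\[
1+\sum_{j\ne2}x_j\ \ge\ \sum_jz_j\ \ge\ 1+z_2+3\sum_{j\ne2}x_j .
\]
This forces $x_j=0$ for $j\ne2$, as well as $z_2=0$ and $z_1=x_2=1$. So machine~2 receives $\{a,b,g\}$ for some $g\in G_1$. Let $p$ be its payment.

Now let machine~2 have type $\{g\}$. Giving each $G_j$ to machine $j$ has makespan $6$, so the mechanism's makespan is at most $6$. Let $x$ be the number of high jobs on machines other than~2. Let $z$ be the number of jobs that belong to some $G_j$ with $j\ne2$ and are not placed on $j$. Put $\varepsilon=1$ if machine~2 receives $g$, and $\varepsilon=0$ otherwise.

Exactly $2+z-\varepsilon$ jobs run in time $3$, and machine~2 can hold at most $2-\varepsilon$ of them. Thus $x\ge z$. On the other hand, a machine $j\ne2$ with $x_j\ge1$ high jobs must give up at least $3x_j-1\ge2x_j$ jobs of $G_j$. Thus $z\ge2x$. It follows that $x=z=0$, and machine~2 receives exactly $\{a,b\}$. Let $p'$ be its payment.

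Truthfulness for type $\{a,b\}$ requires $p-5\ge p'-2$. Truthfulness for type $\{g\}$ requires $p'-6\ge p-7$. Together these give $3\le p-p'\le1$, a contradiction.
\end{proof}

\section{Conclusion}

The factor $2$ is not the price of truthfulness in the two-values domain. Prices given by matroid rank functions support a schedule within $4/3$ of the optimum at every profile, and no deterministic truthful mechanism can guarantee less than $7/6$.

Two questions remain. The first is the exact ratio. An improvement on $4/3$ will need different prices, since our analysis of the present ones is tight. The second is whether a truthful mechanism can beat $2$ in time polynomial in the number of machines. Our proof uses exact optima of $m+1$ scheduling problems, and we do not know how to replace them by efficiently computable bounds.

\end{document}
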